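\documentclass[11pt,letterpaper]{article}
\usepackage[round]{natbib}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\s}{\mathbf{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\textsf{OPT}}
\newcommand{\REV}{\textsf{REV}}
\newcommand{\cepic}{\textsf{C-EPIC}}
\newcommand{\cepicir}{\textsf{C-EPIC-IR}}
\newcommand{\epir}{\textsf{EPIR}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Curing the Winner's Curse Without Measuring It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{cursed} bidder, in the sense of Eyster and Rabin, neglects to some degree $\chi$ what her rivals' bids reveal about the item, and may pay more than it is worth. Chen, Eden and Wang asked how much welfare and revenue a seller must give up to prevent this. They characterized optimal deterministic anonymous auctions for symmetric bidders with a known $\chi$. We answer their question for arbitrary mechanisms and $n$ bidders with independent signals, assuming neither symmetry nor single crossing.

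Protection costs only a constant factor, and the seller need not know the bias. For valuations that are submodular over signals, we give one auction that is truthful for \emph{all} degrees of cursedness at once, never overcharges, never pays a bidder, and obtains a $1/(e+4)$ fraction of the first-best welfare. Given $\chi$, a variant earns $1/22$ of the revenue of a seller who is free to exploit the bidders. The main tool is a raffle that sometimes turns away a lone entrant, so that winning is neither good nor bad news.

Truthfulness here means cursed equilibrium. Under the ex-post incentive constraint of Chen, Eden and Wang no constant is possible. For every fixed $\chi>0$, the optimal welfare approximation is then $(1+o(1))\chi\ln n$, and deterministic mechanisms lose $\Omega(\chi n)$. For fixed $\chi\in(0,1)$, the optimal revenue approximation is $\Theta(\log n)$.
\end{abstract}

\section{Introduction}

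Alice and Bob compete for a drilling right. Each holds a survey, an independent uniform number between $0$ and $100$, and values the right at her or his own survey plus half of the other's. The seller asks for both surveys and treats a report above $50$ as a request to buy. If both bidders request the right, a coin decides. The winner pays $50$ plus half of the loser's report. Rational bidders report truthfully, and neither ever overpays.

Suppose, however, that Alice predicts the distribution of Bob's report correctly but sees no connection between that report and the oil in the ground. If her survey is $47$, she believes that the right is worth $47+25=72$. A request succeeds twice as often when Bob's report is low, so her average price upon winning is about $70.8$. She therefore overstates her survey, and loses $3$ every time she wins.

The seller can repair this by tossing the coin \emph{even when only one bidder requests the right}. Winning now says nothing about Bob's survey. The average price is $75$, and Alice requests the right exactly when her survey exceeds $50$. She does so whether she is rational, na\"ive or anything in between. The difficulty is to make this repair in a large auction. Among $n$ symmetric bidders, making the chance of winning independent of the rivals' requests caps that chance at $1/n$.

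Alice's mistake is the one modeled by \citet{ER05}, who measure its extent by a parameter $\chi\in[0,1]$. \citet{CEW21} proposed designing auctions that are truthful for such bidders and never leave them with negative \emph{true} utility. They assume that the seller knows $\chi$, and find optimal deterministic anonymous mechanisms for symmetric bidders. Subject to budget balance, these obtain half of the optimal welfare in certain large markets, and none of it when the value is the maximum signal. They leave open what can be gained by randomizing, by discriminating among bidders, or by balancing the budget only in expectation. They also ask how much is lost to the bias and to protecting bidders from it. We study these questions, and also remove the assumption that $\chi$ is known.

\subsection{Our Results}

Throughout, signals are independent and valuations may be asymmetric. We call a mechanism \emph{safe} if only the winner pays, and her payment lies between zero and her true value. We call it \emph{curse-proof} if truthful reporting is a cursed equilibrium whatever the bidders' degrees of cursedness are. Our main result is for valuations that are submodular over signals (SOS). This standard class includes weighted sums and the maximum of signals. See Theorems~\ref{thm:rev} and~\ref{thm:wel}.

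\medskip\noindent\textbf{Theorem (Protection at constant cost).} For SOS valuations, a safe curse-proof mechanism obtains a $1/(e+4)$ fraction of the first-best welfare. For each $\chi$, another one earns $1/22$ of the optimal revenue from unprotected $\chi$-cursed bidders.
\medskip

The first mechanism uses no information about the bias. The second uses $\chi$ only to ensure that bidders who are at most $\chi$-cursed want to participate. Both are ex-post incentive compatible for rational bidders. Some loss is unavoidable, and the assumption on valuations cannot be relaxed to subadditivity (Proposition~\ref{prop:limits}).

\medskip\noindent\textbf{Proposition (Limits of curse-proofness).} Curse-proof mechanisms lose a welfare factor of $2-o(1)$ even for weighted sums arbitrarily close to private values. For subadditive valuations they lose a factor of $n/2$.
\medskip

Cursed equilibrium is an interim notion. Chen et al.\ require instead, for one known $\chi$, that truthfulness be optimal at every profile of the other reports (\cepic). We determine what this requirement costs (Theorems~\ref{thm:rev-ep} and~\ref{thm:wel-ep}).

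\medskip\noindent\textbf{Theorem (The cost of ex-post incentives).} Fix $\chi>0$. For subadditive valuations, the optimal welfare approximation of safe \cepic\ mechanisms is $(1+o(1))\chi\ln n$. Deterministic mechanisms lose $\Omega(\chi n)$. If participation must also be attractive ex post, then for $\chi<1$ bounded away from zero the optimal revenue approximation is
\[
\Theta\!\left(\frac{1+\ln(1+(1-\chi)n)}{1-\chi}\right).
\]

The lower bounds use symmetric additive valuations. They allow discrimination, subsidies, and a budget that balances only in expectation. So, of the three relaxations proposed by Chen et al., randomization improves the worst case exponentially. The other two do not even change the leading constant for welfare.

\section{Related work}

The closest work is \citet{CEW21}, whose model and objectives we adopt. The idea that rationing can remove the bad news in winning appears in \citet{BK02} and \citet{BBM20}. The latter consider rational bidders whose common value is the maximum signal. They show that allocations which make winning neutral, or even good news, maximize revenue. We obtain neutrality for every SOS valuation while still favoring bidders with high signals. \citet{Rub23} studies implementation without rational expectations, including cursed equilibrium, and \citet{CL26} study rationalizability for cursed players.

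\citet{EFFGK19} introduced SOS valuations and gave a prior-free $4$-approximation for rational bidders. \citet{Fel26} recently proved that $3$ is the optimal universally truthful factor for a single item. These auctions are designed for rational bidders and charge the winner her value at a critical signal. As our opening example shows, such payments need not protect a cursed bidder.

We borrow several techniques. Lemma~\ref{lem:sample} is the random partition of \citet{EFFGK19} with the winner's own signal ignored, as in impartial selection \citep{AFPT11}. Our thresholds come from the ex-ante relaxation \citep{CHMS10,Ala14}. The raffle is a contention resolution scheme \citep{FV06}, and Poisson tickets were used for contention resolution by \citet{BZ22}. What we add is the calibration that makes winning uninformative; its proof uses the cut criterion of \citet{KN63}. Our ex-post welfare mechanism modifies the exponential mechanism \citep{MT07,HK12}. Lemma~\ref{lem:bench} uses a price-discount argument attributed to Nisan \citep{BBHM08}. Lotteries are also known to help with ex-post participation constraints in sequential screening \citep{BCW20}.

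\section{Model}

One item is sold to one of $n\ge2$ agents. Agent $i$ privately observes a signal $s_i$. Signals are independent and uniform on $[0,1]$. Independent signals with positive densities on compact intervals reduce to this case by passing to quantiles. Agent $i$'s value $v_i(\s)$ is a publicly known, continuous, nonnegative function that is nondecreasing in every signal. For $J\subseteq[n]$, let $\s^J$ be $\s$ with the coordinates outside $J$ set to zero. A valuation $v_i$ is
\begin{itemize}
\item[--] \emph{SOS} if, for all $j$ and $t\ge r$, the increment $v_i(t,\s_{-j})-v_i(r,\s_{-j})$ is nonincreasing in $\s_{-j}$;
\item[--] \emph{subadditive} if $v_i(\s)\le v_i(\s^J)+v_i(\s^{[n]\setminus J})$ for all $\s$ and $J$.
\end{itemize}
Every SOS valuation is subadditive. All valuations in this paper are subadditive.

A mechanism maps reports $\s$ to winning probabilities $x_i(\s)$, with $\sum_i x_i(\s)\le1$, and to expected payments $p_i(\s)$. Its welfare is $\E\sum_i x_iv_i$ and its revenue is $\E\sum_ip_i$. The first-best welfare is $\OPT=\E\max_iv_i(\s)$.

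\subsection{Cursed Agents}

Let $w_i(t)=\E_{\s_{-i}}[v_i(t,\s_{-i})]$ and
\[
v_i^\chi(\s)=(1-\chi)v_i(\s)+\chi w_i(s_i).
\]
The $\chi$-cursed equilibria of an auction are exactly its Bayes--Nash equilibria when each $v_i$ is replaced by $v_i^\chi$ (\citealp{ER05}; see also \citealp[Proposition~1]{CEW21}). The revelation principle therefore applies. Note that $v_i^\chi$ is continuous and nondecreasing.

\subsection{Incentive Properties and Protection}

An agent with signal $t$ who reports $r$ has \emph{perceived utility}
\begin{equation}\label{eq:util}
x_i(r,\s_{-i})\,v_i^\chi(t,\s_{-i})-p_i(r,\s_{-i}).
\end{equation}
A mechanism is \emph{$\chi$-IC} if, for all $i$ and $t$, the expectation of \eqref{eq:util} over $\s_{-i}$ is maximized at $r=t$. It is \emph{$\chi$-IR} if that expectation is nonnegative at $r=t$. For a given $\chi$, it is \cepic\ if the first condition holds at every $\s_{-i}$, and \cepicir\ if both conditions do.

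Let $\REV_\chi$ be the supremum of revenue over $\chi$-IC and $\chi$-IR mechanisms. Thus $\REV_0$ is the optimal revenue from rational agents. For $\chi>0$, this benchmark lets the seller exploit the bias.

\begin{definition}[Curse-proofness]
A mechanism is \emph{curse-proof} if it is $\chi$-IC for every $\chi\in[0,1]$.
\end{definition}

An agent's best response to truthful rivals does not depend on their biases. Truthful reporting in a curse-proof mechanism is therefore an equilibrium even if agents have different, privately known degrees of cursedness.

\begin{definition}[Protection]
A mechanism is \epir\ if $p_i(\s)\le x_i(\s)v_i(\s)$ for all $i$ and $\s$. It is \emph{safe} if, in addition, $p_i(\s)\ge0$.
\end{definition}

A safe mechanism can be run by charging $p_i/x_i$ to the winner and nothing to the losers. It is then individually rational and budget balanced for every outcome of its coins. Our positive results give safe mechanisms. Our lower bounds do not require nonnegative payments.

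\section{Preliminaries}

We separate an agent's own information from that of her rivals. Let
\[
a_i(t)=v_i(t,\mathbf 0),\qquad b_i(\s_{-i})=v_i(0,\s_{-i}),\qquad \mu_i=\E b_i=w_i(0),
\]
\[
A=\E\max_i a_i(s_i),\qquad B=\E\max_i b_i(\s_{-i}),\qquad \mu=\max_i\mu_i\le B.
\]
Monotonicity and subadditivity give
\begin{equation}\label{eq:sandwich}
a_i\le v_i\le a_i+b_i,\qquad a_i\le w_i\le a_i+\mu_i,\qquad \OPT\le A+B.
\end{equation}
The term $B$ can be approximated without giving any agent an influence on her own outcome.

\begin{lemma}[Random partition]\label{lem:sample}
For each $\chi\in[0,1]$ there is a safe mechanism with welfare at least $B/4$ and revenue at least $(1-\chi)B/4$. It is \cepic\ for every degree of cursedness, and \cepicir\ for every degree at most $\chi$.
\end{lemma}
\begin{proof}
Choose $J\subseteq[n]$ uniformly at random. Give the item to the agent $i\notin J$, if there is one, with the largest estimate $v_i(\s^J)$, breaking ties by index. Charge her $(1-\chi)v_i(\s^J)$. No agent's report affects her own allocation or payment. The price is at most $v_i^{\chi'}(\s)$ for every $\chi'\in[0,\chi]$. This proves safety and the incentive properties.

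Fix $\s$ and let $i$ maximize $b_i$. With probability $1/2$ we have $i\notin J$. In that case $J$ and $J'=[n]\setminus(J\cup\{i\})$ have the same distribution, and $v_i(\s^J)+v_i(\s^{J'})\ge b_i$. So the winning estimate is at least $b_i/4$ in expectation.
\end{proof}

For revenue, the role of $A$ is played by the ex-ante posted-price revenue
\[
S=\max\Big\{\sum_i q_i\,a_i(1-q_i)\ :\ q_i\ge0,\ \sum_iq_i\le1\Big\}.
\]
We prove the following bound in Appendix~\ref{app}.

\begin{lemma}\label{lem:bench}
For every $\chi\in[0,1]$, $\REV_\chi\le 3S+2(1-\chi)B+2\chi\mu$.
\end{lemma}

\section{Making Winning Uninformative}

To approximate $A$ or $S$, a mechanism must favor agents who report high signals. We now do this without exposing them to the curse.

\begin{definition}[Raffle]
Fix rates $\lambda_i\ge0$ with $\sum_i\lambda_i\le1$, and probabilities $\kappa_i\in[0,1]$. Let $t_i=e^{-\lambda_i}$.
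\begin{enumerate}
\item Agent $i$ \emph{enters} if her report exceeds $t_i$. Each entrant independently receives a $\mathrm{Poisson}(\lambda_i)$ number of tickets, conditioned on being positive.
\item If at least two agents enter, the owner of a uniformly random ticket wins. If only agent $i$ enters, she wins with probability $\kappa_i$. In all other cases the item is withheld.
\item A winner $i$ pays $v_i(t_i,\s_{-i})$.
\end{enumerate}
\end{definition}

A truthful agent $j$ enters with probability $1-e^{-\lambda_j}$. Under truthful reporting, the ticket counts $N_j$ are therefore independent $\mathrm{Poisson}(\lambda_j)$ variables. For $\lambda_i>0$, let $y_i(\s_{-i})$ be the probability that $i$ wins if she enters. It depends on $\kappa_i$ but on no other $\kappa_j$, so we can calibrate each agent separately.

\begin{lemma}[Calibration]\label{lem:cal}
Suppose $v_i$ is SOS and $\lambda_i>0$. There is a $\kappa_i\in[0,1]$ such that
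\begin{equation}\label{eq:neutral}
\E\big[y_i(\s_{-i})\,v_i(t_i,\s_{-i})\big]=\E[y_i]\;w_i(t_i)
\end{equation}
and agent $i$ wins with ex-ante probability at least $\lambda_i/e$.
\end{lemma}
\begin{proof}
Let $K=\sum_{j\ne i}N_j$, a Poisson variable with mean $\Lambda=\sum_{j\ne i}\lambda_j\le1$. If $\Lambda=0$, take $\kappa_i=1$. Then $y_i\equiv1$, and $i$ wins with probability $1-e^{-\lambda_i}\ge\lambda_i/e$. Assume from now on that $\Lambda>0$.

\smallskip\noindent\textbf{Step 1: the value is concave in the number of rival tickets.}
Let $u(k)=\E[v_i(t_i,\s_{-i})\mid K=k]$. For each $j\ne i$, independently draw a low signal uniformly from $[0,t_j]$ and a high signal uniformly from $[t_j,1]$. Let $f(R)$ be the expectation of $v_i(t_i,\cdot)$ when the agents in $R$ have their high signals and the others have their low signals. For each realization of these draws, the value is a monotone submodular function of $R$, because $v_i$ is monotone and SOS. Hence $f$ is monotone and submodular.

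Given $K=k$, the ticket owners can be listed as i.i.d.\ draws $j_1,\dots,j_k$ with probabilities $\lambda_j/\Lambda$. Thus $u(k)=\E f(\{j_1,\dots,j_k\})$. With one more independent draw $j_0$,
\[
u(k+1)-u(k)=\E\big[f(\{j_0,j_1,\dots,j_k\})-f(\{j_1,\dots,j_k\})\big].
\]
This is nonnegative and nonincreasing in $k$. So $u$ is nondecreasing and concave.

\smallskip\noindent\textbf{Step 2: matching the mean number of rival tickets.}
If $\kappa_i=\kappa$ and $K=k$, then upon entering agent $i$ wins with probability $\phi_\kappa(k)$, where
\[
\phi_\kappa(0)=\kappa,\qquad
\phi_\kappa(k)=\phi(k):=\E\Big[\frac{N_i}{N_i+k}\,\Big|\,N_i\ge1\Big]\quad(k\ge1).
\]
Equation~\eqref{eq:neutral} says that $\Cov(\phi_\kappa(K),u(K))=0$.

Let $c=\E\phi(K+1)>0$. Since $\phi_1$ is decreasing, $\E\phi_1(K)\ge c$. Since $\Lambda\le1$,
\[
\E\phi_0(K)=\sum_{k\ge1}\frac{\Lambda}{k}\Pr[K=k-1]\,\phi(k)\le c.
\]
So some $\kappa^*\in[0,1]$ satisfies $\E\phi_{\kappa^*}(K)=c$. Put $\psi=\phi_{\kappa^*}-c$. The Poisson identity $\E[K\phi_{\kappa^*}(K)]=\Lambda\,\E\phi(K+1)=\Lambda c$ gives
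\begin{equation}\label{eq:moments}
\E\psi(K)=0\qquad\text{and}\qquad\E[K\psi(K)]=0.
\end{equation}

\smallskip\noindent\textbf{Step 3: winning is good news at $\kappa^*$ and bad news at $1$.}
On $k\ge1$ the function $\psi$ decreases from $\phi(1)-c\ge0$ to the limit $-c<0$. Let $m\ge1$ be the last integer with $\psi(m)\ge0$. Let $\ell$ be the affine function that agrees with $u$ at $0$ and at $m$. By concavity, $u\ge\ell$ on $\{1,\dots,m\}$ and $u\le\ell$ beyond $m$. Also $u(0)=\ell(0)$. Hence $\psi\cdot(u-\ell)\ge0$ everywhere, and \eqref{eq:moments} yields
\[
\Cov(\phi_{\kappa^*}(K),u(K))=\E[\psi(K)u(K)]=\E[\psi(K)(u(K)-\ell(K))]\ge0.
\]
At $\kappa=1$ the covariance is at most zero, since $\phi_1$ is decreasing and $u$ is nondecreasing. The covariance is affine in $\kappa$, so it vanishes at some $\kappa_i\in[\kappa^*,1]$.

\smallskip\noindent\textbf{Step 4: the probability of winning.}
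Since $\kappa_i\ge\kappa^*$, agent $i$ wins with probability at least
\[
\Pr[N_i\ge1]\cdot c=\E\Big[\frac{N_i}{N_i+K+1}\Big]=\lambda_i\,\E\Big[\frac1{N_i+K+2}\Big]
\ge\frac{\lambda_i}{e}\sum_{k\ge0}\frac1{k!\,(k+2)}=\frac{\lambda_i}{e}.
\]
The second equality is the Poisson identity for $N_i$. The inequality holds because $N_i+K$ is Poisson with mean at most $1$. The series equals $\int_0^1 ze^z\,dz=1$.
\end{proof}

Calibrating for the single signal $t_i$ gives every signal the right incentives, for every $\chi$.

\begin{proposition}\label{prop:raffle}
For SOS valuations, the calibrated raffle is safe, curse-proof, $\chi$-IR for every $\chi$, and ex-post incentive compatible for rational agents. Its welfare and its revenue are, respectively, at least
\[
\frac1e\sum_i\int_{1-\lambda_i}^1a_i(t)\,dt
\qquad\text{and}\qquad
\frac1e\sum_i\lambda_i\,w_i(1-\lambda_i).
\]
\end{proposition}
\begin{proof}
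An agent with $\lambda_i=0$ never wins or pays, so let $\lambda_i>0$. A truthful winner has $s_i>t_i$ and pays $v_i(t_i,\s_{-i})\in[0,v_i(\s)]$. This proves safety.

Agent $i$'s report affects her own outcome only through entry, and staying out gives zero. With signal $t$, her expected perceived utility from entering is
\[
\E\big[y_i(\s_{-i})\big(v_i^\chi(t,\s_{-i})-v_i(t_i,\s_{-i})\big)\big].
\]
This is nondecreasing in $t$. At $t=t_i$ it equals $\chi\,\E[y_i\cdot(w_i(t_i)-v_i(t_i,\s_{-i}))]$, which is zero by \eqref{eq:neutral}. Truthful reporting is thus optimal and gives nonnegative perceived utility, for every $\chi$. For $\chi=0$ the same argument holds at each $\s_{-i}$ separately.

Conditioned on winning, $s_i$ is uniform on $(t_i,1]$. By \eqref{eq:neutral}, the conditional expected payment is $w_i(t_i)$. Both bounds now follow from Lemma~\ref{lem:cal}, using $v_i\ge a_i$ and $t_i\ge1-\lambda_i$.
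\end{proof}

\section{Implications of Ex-post Incentives}

A \cepic\ mechanism cannot offset bad news at one profile by good news at another. If an agent overestimates the item, she must be shielded by her information rent. This limits how quickly her winning probability can rise with her value. We show that exponential growth is both attainable and the fastest possible.

\begin{lemma}[Exponential growth is safe]\label{lem:growth}
Fix $\chi$, $i$ and $\s_{-i}$, and write $v(t)=v_i(t,\s_{-i})$ and $z(t)=v_i^\chi(t,\s_{-i})$. Let $g>0$, and let $\phi\ge0$ be nondecreasing and Lipschitz with $\phi'\le\phi/g$ almost everywhere. Suppose that $i$ wins with probability $x(t)=\phi(f(t))$, where either
\[
\text{(a) } f=v \text{ and } g\ge\chi\mu_i,\qquad\text{or}\qquad\text{(b) } f=a_i\text{ and } g\ge\mu_i.
\]
Then the payment $p(t)=\int_0^tz(r)\,dx(r)$ satisfies the \cepicir\ constraints at $\s_{-i}$, and $0\le p(t)\le x(t)v(t)$.
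\end{lemma}
\begin{proof}
With signal $t$, the perceived utility of report $t'$ is $x(0)z(t)+\int_0^{t'}(z(t)-z(r))\,dx(r)$. It is maximized at $t'=t$, where it is nonnegative. Clearly $p\ge0$.

We claim that for $r\le t$,
\[
z(r)-v(t)\le c\,\big(g-f(t)+f(r)\big),
\]
with $c=1$ in case (a) and $c=\chi$ in case (b). In case (a), \eqref{eq:sandwich} gives $z(r)\le v(r)+\chi\mu_i$. In case (b), it gives $z(r)\le(1-\chi)v(t)+\chi(a_i(r)+\mu_i)$ and $v(t)\ge a_i(t)$. Integration by parts yields
\[
\int_0^t\big(g-f(t)+f(r)\big)\,dx(r)=\int_{f(0)}^{f(t)}(g\phi'-\phi)+x(0)\big(f(t)-f(0)\big)\le x(0)v(t).
\]
Therefore $p(t)-x(t)v(t)=\int_0^t(z(r)-v(t))\,dx(r)-x(0)v(t)\le0$.
\end{proof}

For the converse we use a private component together with a rare windfall, which cursed agents expect even when it is absent. Given $T>0$, $k\ge1$, $\gamma\in\{0,1\}$ and $\delta\in(0,1)$, let
\begin{equation}\label{eq:hard}
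v_i(\s)=Ts_i^k+\gamma h(s_i)+\sum_{j\ne i}h(s_j),\qquad h(t)=\frac{(m+1)t^m}{n-1}.
\end{equation}
Then $\mu_i=1$ and $\E\sum_jh(s_j)=\nu:=n/(n-1)\le2$. Call a signal \emph{calm} if $h(s_j)\le\delta/n$, and call a profile calm if all of its signals are. The largest calm signal tends to $1$ as $m\to\infty$. We fix $m$ so large that $\s$ is calm with probability at least $1-\delta$.

These valuations are symmetric and additive across signals, hence SOS. For $\gamma=1$ they also satisfy single crossing, so rational agents can be served efficiently.

\begin{lemma}[Faster growth is unsafe]\label{lem:hard}
Fix $n$, $k$, $\gamma$, $\chi\in(0,1]$ and $\varepsilon\in(0,1/4]$. For all sufficiently small $\delta$, the following holds in instance \eqref{eq:hard}. Consider any \cepic\ and \epir\ mechanism with nonnegative expected revenue. Suppose that either $T=\chi\ln(1+\varepsilon k)$, or $T=\chi\varepsilon k$ and the mechanism is deterministic. Then
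\[
Q:=\E\sum_ix_i(\s)\,Ts_i^k\le12\varepsilon,
\]
and the welfare $W$ is at most $\nu+12\varepsilon$.
\end{lemma}
\begin{proof}
Let $U_i=x_iv_i^\chi-p_i$ and $g=\chi(1-\delta)$. Fix a calm $\s_{-i}$. The overestimate $v_i^\chi-v_i=\chi(1-b_i)$ lies in $[g,\chi]$, so \epir\ gives $U_i\ge gx_i$ at every own signal $t$. Parametrize this signal by $y=Tt^k+\gamma h(t)$. By \cepic\ and the envelope formula, $U_i(y)=U_i(0)+\int_0^yx_i$. Gr\"onwall's inequality now gives
\begin{equation}\label{eq:gronwall}
x_i(y)\le U_i(y)/g\le U_i(0)\,e^{y/g}/g .
\end{equation}
For a deterministic mechanism we have the stronger bound $x_i(y)\le U_i(0)/g$. Indeed, if $i$ ever wins, then $U_i$ equals $U_i(0)$ at her threshold, and by continuity it is at least $g$ there.

Next we bound the utilities of the lowest signals. The function $U_i$ is nondecreasing in $s_i$, and true utilities are nonnegative. Therefore
\begin{equation}\label{eq:budget}
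\sum_i\E\big[U_i(0,\s_{-i})\,\mathbf 1\{\s_{-i}\text{ calm}\}\big]\le\sum_i\E[x_iv_i-p_i+\chi x_i]\le W+1.
\end{equation}
Profiles that are not calm contribute at most $\delta T$ to $Q$. On calm profiles, $y\le Tt^k+\delta$. Moreover,
\[
\frac1g\int_0^1Tt^ke^{Tt^k/g}\,dt\le\frac1g\int_0^1Tt^{k-1}e^{Tt^k/g}\,dt=\frac{e^{T/g}-1}{k}.
\]
By \eqref{eq:gronwall}, \eqref{eq:budget} and independence, $Q\le\delta T+\rho\,(W+1)$ with $\rho=e^{\delta/g}(e^{T/g}-1)/k$. In the deterministic case we may instead take $\rho=T/(gk)$.

In either case $\rho\to\varepsilon$ as $\delta\to0$, so $Q\le2\varepsilon(W+1)$ for small $\delta$. Finally, $W\le Q+\nu\le Q+2$. Hence $Q\le Q/2+6\varepsilon$, which proves both claims.
\end{proof}

\section{Revenue Maximization}

\subsection{Protection Costs a Constant Factor}

\begin{theorem}\label{thm:rev}
For SOS valuations and every $\chi\in[0,1]$, there is a safe curse-proof mechanism that is $\chi'$-IR for all $\chi'\le\chi$ and has revenue at least $\REV_\chi/(5e+8)\ge\REV_\chi/22$.
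\end{theorem}
\begin{proof}
Run the raffle with rates equal to the maximizer in the definition of $S$. Since $w_i\ge a_i$, Proposition~\ref{prop:raffle} gives revenue at least $S/e$. Putting rate $1$ on an agent with $\mu_i=\mu$ gives revenue at least $\mu/e$. Lemma~\ref{lem:sample} gives revenue at least $(1-\chi)B/4$. If $R$ is the largest of these three revenues, Lemma~\ref{lem:bench} yields $\REV_\chi\le(3e+8+2e)R$.
\end{proof}

\subsection{The Cost of Ex-post Incentives}

The next theorem compares a protective seller both with one who faces rational agents ($\chi'=0$) and with one who exploits cursed agents ($\chi'=\chi$).

\begin{theorem}\label{thm:rev-ep}
Let agents be $\chi$-cursed with $\chi\in(0,1)$. Let $\chi'\in[0,1]$ and $L=\ln(1+(1-\chi)n)$.
\begin{enumerate}
\item For subadditive valuations, some safe \cepicir\ mechanism has revenue at least $\dfrac{1-\chi}{44+12L}\,\REV_{\chi'}$.
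\item There are symmetric additive valuations for which every \cepicir\ and \epir\ mechanism has revenue at most $\dfrac{168(1-\chi)}{1+\chi L}\,\REV_{\chi'}$.
\end{enumerate}
For $\chi=1$, no positive fraction of $\REV_{\chi'}$ can be guaranteed.
\end{theorem}
\begin{proof}
\textbf{Part 1.} If $\mu=0$, values are private and the optimal auction of \citet{Mye81} suffices. Otherwise let $\varepsilon=1-\chi$ and $\Delta=\mu L$. Let $(q_i)$ attain $S$, and put $\pi_i=a_i(1-q_i)$. Call $i$ \emph{active} if $q_i>0$ and $\pi_i\ge\Delta+\mu$. For active $i$, define
\[
r_i(y)=\frac1n\exp\Big(\frac{\min\{\Delta,\,(y-\pi_i+\Delta)^+\}}{\mu}\Big).
\]
This function equals $1/n$ for $y\le\pi_i-\Delta$, and $1/n+\varepsilon$ for $y\ge\pi_i$. Hence $m_i:=\E r_i(a_i(s_i))-1/n\ge\varepsilon q_i$. Also $r_i(a_i(0))=1/n$, because $a_i(0)\le\mu$. Put
\[
\xi_i(t)=\frac{\varepsilon q_i}{4m_i}\,r_i(a_i(t))\le\frac12
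\]
for active $i$, and $\xi_i=0$ for the others. The allocation $x_i(\s)=\xi_i(s_i)\prod_{j<i}(1-\xi_j(s_j))$ is feasible. By Lemma~\ref{lem:growth}(b) with $g=\mu$, it has safe \cepicir\ payments.

We have $\sum_j\E\xi_j\le\sum_j(\varepsilon q_j+1/n)/4\le1/2$, so the product in $x_i$ has expectation at least $1/2$. An active agent's allocation increases only at signals where $v_i^\chi\ge a_i\ge\pi_i-\Delta$. Moreover $\E\xi_i-\xi_i(0)=\varepsilon q_i/4$. The revenue is therefore at least
\[
\frac\varepsilon8\sum_{i\text{ active}}q_i(\pi_i-\Delta)\ \ge\ \frac\varepsilon8\,(S-\Delta-\mu).
\]
Let $R$ be the larger of the revenues of this mechanism and of the one in Lemma~\ref{lem:sample}. Then $\mu\le B\le4R/\varepsilon$ and $S\le8R/\varepsilon+(L+1)\mu$. By Lemma~\ref{lem:bench}, $\REV_{\chi'}\le3S+2B\le(44+12L)R/\varepsilon$.

\smallskip\noindent\textbf{Part 2.} Use \eqref{eq:hard} with $\gamma=0$, $k=n$ and $T=\chi\ln(1+\varepsilon n)$, where $\varepsilon\le1/4$ is chosen below. We may assume that the mechanism has nonnegative revenue. On calm profiles, \epir\ gives $p_i\le x_i(Ts_i^k+\delta)$. On the other profiles we use $p_i\le x_iv_i^\chi\le x_i\big(Ts_i^k+(1-\chi)\sum_jh(s_j)+1\big)$. By Lemma~\ref{lem:hard}, the revenue is at most
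\begin{equation}\label{eq:revbound}
12\varepsilon+2(1-\chi)+2\delta.
\end{equation}

An unconstrained seller can always sell to agent $1$ at price $v_1^{\chi'}(0,\s_{-1})$, which earns $1$. She can also sell to the agent with the highest signal, charging that agent's perceived value at the second-highest signal $s_{(2)}$. This earns at least $T\,\E[s_{(2)}^n]=T\frac{n-1}{2(2n-1)}\ge T/6$. So $\REV_{\chi'}\ge\max\{1,T/6\}\ge(1+T)/7$.

Take $\varepsilon=(1-\chi)/4$ and $\delta$ small. Then \eqref{eq:revbound} is at most $6(1-\chi)$, and $T\ge\chi L/4$ by concavity of the logarithm. This proves Part~2. For $\chi=1$, let $\varepsilon$ and $\delta$ tend to zero in \eqref{eq:revbound}.
\end{proof}

\section{Welfare Maximization}

\subsection{A Constant Approximation Without Knowing the Bias}

\begin{theorem}\label{thm:wel}
For SOS valuations there is a safe curse-proof mechanism with welfare at least $\OPT/(e+4)$. It is $\chi$-IR for every $\chi$, and ex-post incentive compatible for rational agents.
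\end{theorem}
\begin{proof}
Let $\lambda_i$ be the probability that $i$ maximizes $a_i(s_i)$, with ties broken by index. Among events of probability $\lambda_i$, the integral of $a_i(s_i)$ is largest on $\{s_i\ge1-\lambda_i\}$. Hence $A\le\sum_i\int_{1-\lambda_i}^1a_i$. By Proposition~\ref{prop:raffle}, the raffle with these rates has welfare at least $A/e$. The mechanism of Lemma~\ref{lem:sample} with $\chi=1$ charges nothing and has welfare at least $B/4$. Both mechanisms have all the stated incentive and safety properties. If $W$ is the larger of their welfares, then $\OPT\le A+B\le(e+4)W$.
\end{proof}

The following lower bounds use neither individual rationality nor budget balance.

\begin{proposition}\label{prop:limits}
Curse-proof mechanisms cannot guarantee more than a $\frac12+\frac1n$ fraction of $\OPT$ for symmetric weighted-sum valuations with i.i.d.\ signals. They cannot guarantee more than a $\frac2n$ fraction for symmetric subadditive valuations.
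\end{proposition}
\begin{proof}
Write $\alpha_i=s_i^k$ and $\bar\alpha=\E\alpha_i=1/(k+1)$. For $\eta>0$, consider
\[
\text{(i) } v_i=\alpha_i+\eta\beta_i,\quad\beta_i=\sum_{j\ne i}\alpha_j;
\qquad\qquad
\text{(ii) } v_i=\alpha_i+\eta+\eta\beta_i,\quad\beta_i=\prod_{j\ne i}\alpha_j.
\]
The first is a weighted sum of the i.i.d.\ variables $\alpha_j$. The second is subadditive because $\eta+\eta\beta_i\in[\eta,2\eta]$.

Let $X_i(r)$ and $P_i(r)$ be the expected allocation and payment of report $r$, and let $C_i(r)=\Cov(x_i(r,\s_{-i}),\beta_i)$. With signal $t$, this report gives expected perceived utility
\[
X_i(r)\,w_i(t)-\big(P_i(r)-(1-\chi)\eta\,C_i(r)\big).
\]
This is a private-value problem, and $w_i$ is continuous and strictly increasing. By the payment identity \citep{Mye81}, $X_i$ is nondecreasing and determines the term in parentheses up to an additive constant. Comparing $\chi=0$ with $\chi=1$ shows that $C_i$ is constant. Since $C_i(0)\ge-X_i(0)\,\E\beta_i$, we obtain
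\[
X_i(t)\le X_i(0)+\E[x_i(t,\s_{-i})\beta_i]/\E\beta_i .
\]
Monotonicity and feasibility give $\sum_iX_i(0)\le1$. Consequently,
\[
\E\sum_ix_i\alpha_i\le\bar\alpha+\E\Big[\sum_ix_i\alpha_i\beta_i\Big]\Big/\E\beta_1 .
\]
In case (i), $\sum_ix_i\alpha_i\beta_i=\sum_{i<j}(x_i+x_j)\alpha_i\alpha_j\le\sum_{i<j}\alpha_i\alpha_j$, so the right-hand side is at most $(1+n/2)\bar\alpha$. In case (ii), $\sum_ix_i\alpha_i\beta_i\le\prod_j\alpha_j$, so it is at most $2\bar\alpha$. The rest of the welfare is at most $n\eta$. On the other hand, $\OPT\ge\E\max_i\alpha_i=n/(n+k)$. Let $\eta\to0$ and then $k\to\infty$.
\end{proof}

\subsection{The Cost of Ex-post Incentives}

\begin{theorem}\label{thm:wel-ep}
Let agents be $\chi$-cursed with $\chi\in(0,1]$.
\begin{enumerate}
\item For subadditive valuations and any $\tau\ge\chi$, some safe \cepicir\ mechanism has welfare at least $\OPT/(\tau\ln n+e^{1/\tau}+4)$.
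\item There are symmetric additive single-crossing valuations for which every \cepic\ and \epir\ mechanism with nonnegative expected revenue has welfare at most $(1+o(1))\,\OPT/(1+\chi\ln n)$, as $n\to\infty$.
\item For deterministic mechanisms, Part~2 holds with the bound $40\,\OPT/(\chi n)$.
\end{enumerate}
\end{theorem}

Taking $\tau=\chi$ shows that the optimal factor is $(1+o(1))\chi\ln n$ for each fixed $\chi$. Taking $\tau=1$ gives $\ln n+7$ for every $\chi$.

\begin{proof}
\textbf{Part 1.} If $\mu=0$, values are private and the second-price auction suffices. Otherwise let $g=\tau\mu$, and define
\[
\sigma_i=\frac{e^{a_i/g}}{\sum_je^{a_j/g}},\qquad
x_i=\frac{e^{(v_i-b_i)/g}}{e^{(v_i-b_i)/g}+\sum_{j\ne i}e^{a_j/g}}.
\]
By \eqref{eq:sandwich}, $a_i-b_i\le v_i-b_i\le a_i$. Hence $e^{-b_i/g}\sigma_i\le x_i\le\sigma_i$, and in particular $x$ is feasible. For fixed $\s_{-i}$, the allocation $x_i$ is a function $\phi$ of $v_i$ with $\phi'=\phi(1-\phi)/g$. Lemma~\ref{lem:growth}(a) provides safe \cepicir\ payments.

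For fixed $s_i$, both $e^{-b_i/g}$ and $\sigma_i$ are nonincreasing functions of the independent signals $\s_{-i}$. Such functions are nonnegatively correlated \citep{Har60}. By Jensen's inequality, $\E e^{-b_i/g}\ge e^{-1/\tau}$. Also, if $H(\sigma)\le\ln n$ is the entropy of $\sigma$, then
\[
\sum_i\sigma_ia_i=g\ln\sum_je^{a_j/g}-gH(\sigma)\ge\max_ia_i-g\ln n.
\]
So this mechanism has welfare at least $e^{-1/\tau}(A-\tau\mu\ln n)$. Giving the item for free to an agent with $\mu_i=\mu$ has welfare at least $\mu$, and Lemma~\ref{lem:sample} gives $B/4$. If $W$ is the largest of the three welfares, then $\OPT\le A+B\le(e^{1/\tau}+\tau\ln n+4)W$.

\smallskip\noindent\textbf{Parts 2 and 3.} Use \eqref{eq:hard} with $\gamma=1$, so that $\OPT=\nu+Tn/(n+k)$. For Part~2, take $\varepsilon=1/\ln n$, $k=n/\ln n$ and $T=\chi\ln(1+\varepsilon k)$. Then $\OPT\ge(1-o(1))(1+\chi\ln n)$, while Lemma~\ref{lem:hard} bounds the welfare by $1+o(1)$. For Part~3, take $\varepsilon=1/4$, $k=n$ and $T=\chi n/4$. Then $\OPT\ge\chi n/8$, while the welfare is at most $5$.
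\end{proof}

The hard instances in Parts~2 and~3 are Concave-Sum valuations in the sense of \citet{CEW21}. Their large-market guarantee of one half keeps the component functions fixed as $n$ grows, whereas ours depend on $n$. Thus their guarantee does not hold uniformly over the class.

\section{Conclusion and Future Directions}

With independent signals and SOS valuations, a seller can protect cursed agents from every loss and still keep a constant fraction of welfare and revenue. For welfare, she needs no estimate of their bias. Requiring incentives to hold ex post for cursed agents raises the cost to a logarithmic factor, and also requiring determinism makes the welfare loss linear.

Several questions remain. We have not determined the best constant for curse-proof welfare, which lies between $2$ and $e+4$. Our ex-post bounds do not match when $\chi$ tends to zero quickly with $n$. Our guarantees concern the truthful equilibrium, in which agents are indifferent among many reports; it would be useful to have them in every equilibrium. Finally, the raffle uses both independence and the fact that there is a single item. Can winning be made uninformative under affiliated signals, or under matroid constraints?

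\begin{thebibliography}{99}\small
\bibitem[Alaei(2014)]{Ala14} S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 2014.
\bibitem[Alon et al.(2011)]{AFPT11} N. Alon, F. Fischer, A. Procaccia and M. Tennenholtz. Sum of us: Strategyproof selection from the selectors. \emph{TARK}, 2011.
\bibitem[Balcan et al.(2008)]{BBHM08} M.-F. Balcan, A. Blum, J. Hartline and Y. Mansour. Reducing mechanism design to algorithm design via machine learning. \emph{Journal of Computer and System Sciences}, 2008.
\bibitem[Bergemann et al.(2020a)]{BBM20} D. Bergemann, B. Brooks and S. Morris. Countering the winner's curse: Optimal auction design in a common value model. \emph{Theoretical Economics}, 2020.
\bibitem[Bergemann et al.(2020b)]{BCW20} D. Bergemann, F. Castro and G. Weintraub. The scope of sequential screening with ex post participation constraints. \emph{Journal of Economic Theory}, 2020.
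\bibitem[Bruggmann and Zenklusen(2022)]{BZ22} S. Bruggmann and R. Zenklusen. An optimal monotone contention resolution scheme for bipartite matchings via a polyhedral viewpoint. \emph{Mathematical Programming}, 2022.
\bibitem[Bulow and Klemperer(2002)]{BK02} J. Bulow and P. Klemperer. Prices and the winner's curse. \emph{RAND Journal of Economics}, 2002.
\bibitem[Chawla et al.(2010)]{CHMS10} S. Chawla, J. Hartline, D. Malec and B. Sivan. Multi-parameter mechanism design and sequential posted pricing. \emph{STOC}, 2010.
\bibitem[Chen et al.(2021)]{CEW21} Y. Chen, A. Eden and J. Wang. Cursed yet satisfied agents. arXiv:2104.00835, 2021.
\bibitem[Cohen and Li(2026)]{CL26} S. Cohen and S. Li. Cursed rationalizability. arXiv:2609.28392, 2026.
\bibitem[Eden et al.(2019)]{EFFGK19} A. Eden, M. Feldman, A. Fiat, K. Goldner and A. Karlin. Combinatorial auctions with interdependent valuations: SOS to the rescue. \emph{EC}, 2019.
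\bibitem[Eyster and Rabin(2005)]{ER05} E. Eyster and M. Rabin. Cursed equilibrium. \emph{Econometrica}, 2005.
\bibitem[Feige and Vondr\'ak(2006)]{FV06} U. Feige and J. Vondr\'ak. Approximation algorithms for allocation problems: Improving the factor of $1-1/e$. \emph{FOCS}, 2006.
\bibitem[Feldman(2026)]{Fel26} M. Feldman. (Almost) tight welfare guarantees for auctions with interdependent values. arXiv:2612.01633, 2026.
\bibitem[Harris(1960)]{Har60} T. E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society}, 1960.
\bibitem[Huang and Kannan(2012)]{HK12} Z. Huang and S. Kannan. The exponential mechanism for social welfare: Private, truthful, and nearly optimal. \emph{FOCS}, 2012.
\bibitem[Karlin and Novikoff(1963)]{KN63} S. Karlin and A. Novikoff. Generalized convex inequalities. \emph{Pacific Journal of Mathematics}, 1963.
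\bibitem[McSherry and Talwar(2007)]{MT07} F. McSherry and K. Talwar. Mechanism design via differential privacy. \emph{FOCS}, 2007.
\bibitem[Myerson(1981)]{Mye81} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.
\bibitem[Riley and Zeckhauser(1983)]{RZ83} J. Riley and R. Zeckhauser. Optimal selling strategies: When to haggle, when to hold firm. \emph{Quarterly Journal of Economics}, 1983.
\bibitem[Rubbini(2023)]{Rub23} G. Rubbini. Mechanism design without rational expectations. arXiv:2305.07472, 2023.
\end{thebibliography}

\appendix
\section{Missing proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:bench}}

We use a classical fact about a single buyer with a bounded private value $Y$. No menu of lotteries that includes opting out earns more than $\sup_{p\ge0}p\Pr[Y\ge p]$ \citep{Mye81,RZ83}.

Fix a $\chi$-IC and $\chi$-IR mechanism and an agent $i$. Let $X(r)$ and $P(r)$ be the expected allocation and payment of report $r$, and put
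\[
\pi(r)=P(r)-S\,X(r),\qquad
\beta(r)=\E\big[x_i(r,\s_{-i})\big((1-\chi)b_i+\chi\mu_i\big)\big],\qquad
Y(t)=a_i(t)-S.
\]
Let $\mathcal M$ be the closure of $\{(X(r),\pi(r)):r\in[0,1]\}\cup\{(0,0)\}$. By \eqref{eq:sandwich}, $a_i\le v_i^\chi\le a_i+(1-\chi)b_i+\chi\mu_i$. The incentive and participation constraints therefore imply
\begin{equation}\label{eq:approxic}
X(t)Y(t)-\pi(t)+\beta(t)\ \ge\ X'Y(t)-\pi'\qquad\text{for all $t$ and all }(X',\pi')\in\mathcal M.
\end{equation}
These inequalities bound $\pi$ above and below, so $\mathcal M$ is compact.

Offer a buyer with private value $Y(t)$ the menu $\{(X',\pi'/2):(X',\pi')\in\mathcal M\}$. Her favorite option satisfies $X'Y(t)-\pi'/2\ge X(t)Y(t)-\pi(t)/2$. Adding \eqref{eq:approxic} shows that she pays $\pi'/2\ge\pi(t)/2-\beta(t)$. By the classical fact,
\[
\E\pi(s_i)\le2\Pi_i+2\,\E\beta(s_i),\qquad\text{where }\ \Pi_i=\max_{q\in[0,1]}q\,\big(a_i(1-q)-S\big).
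\]
Summing over the agents and using $\sum_ix_i\le1$, the revenue is at most
\[
S+2\sum_i\Pi_i+2(1-\chi)B+2\chi\mu.
\]

It remains to show that $\sum_i\Pi_i\le S$. Let $q_i$ attain $\Pi_i$, taking $q_i=0$ when $\Pi_i=0$. Then $a_i(1-q_i)>S$ whenever $q_i>0$. If $\sum_iq_i>1$, choose $q_i'\in[0,q_i]$ with $\sum_iq_i'=1$. This gives $\sum_iq_i'a_i(1-q_i')>S$, contrary to the definition of $S$. So $\sum_iq_i\le1$, and $\sum_i\Pi_i\le\sum_iq_ia_i(1-q_i)\le S$. \qed

\end{document}
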